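\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\xh}{y_{H}}
\newcommand{\bstar}{b_{\ast}}
\newcommand{\sz}{s^{(0)}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Final states of nonlinear scalar field on the SAdS background]{Final states of nonlinear scalar field with Robin boundary condition on the Schwarzschild--anti-de Sitter background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the long-time behaviour of all spherically symmetric $H^1$ solutions of the conformal cubic wave equation on the Schwarzschild--anti-de Sitter exterior, for every black hole size and every Robin parameter. Each solution either converges to a single static solution or, in the focusing case, becomes unbounded on the horizon in finite time. No smallness or boundedness is assumed. This leads to a proof of the phase diagram found numerically by Ficek and Maliborski, including the description of the blowup threshold, and to two corrections. Below the critical curve the observed behaviour holds for an open and dense set of data, but a whole hypersurface of data decays to zero. On the critical curve generic defocusing solutions decay like $v^{-1/2}$, with a universal amplitude.
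\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In units where $\Lambda=-3$, the exterior of the Schwarzschild--anti-de Sitter (SAdS) black hole of mass $M>0$ is described in ingoing Eddington--Finkelstein coordinates by
\[
g=-V\dd v^2+2\dd v\dd r+r^2\dd\Omega^2,\qquad V=1-\frac{2M}{r}+r^2 .
\]
On this background we take a spherically symmetric solution of $\square_g\phi+2\phi-\lambda\phi^3=0$, where $\lambda=-1$ (focusing) or $\lambda=1$ (defocusing). In terms of $y=1/r$ and $\Phi=r\phi$, the equation and the Robin boundary condition (BC) with parameter $b\in\mathbb R$ read \cite{FM1}
\begin{gather}
2\partial_y\partial_v\Phi-\partial_y(f\partial_y\Phi)+2My\,\Phi+\lambda\Phi^3=0,\qquad f=1+y^2-2My^3,\label{eq:main}\\
\left.(-\partial_v\Phi+\partial_y\Phi-b\Phi)\right|_{y=0}=0 .\label{eq:bc}
\end{gather}
Here $0\le y\le\xh$, and the horizon $\xh$ is the positive zero of $f$. The surface gravity $\kappa=-f'(\xh)/2$ is positive. Initial data $\Phi_0$ are given at $v=0$ in the space
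\[
\HH=H^1(0,\xh),\qquad \|\Phi\|^2=\Phi(0)^2+\int(\partial_y\Phi)^2 .
\]
Integrals without limits are taken over $(0,\xh)$ with respect to $y$. We include the boundary term in the energy,
\[
E[\Phi]=\frac12Q[\Phi]+\frac\lambda4\int\Phi^4,\qquad
Q[\Phi]=\int\left(f(\partial_y\Phi)^2+2My\,\Phi^2\right)+b\,\Phi(0)^2 ,
\]
so that energy is lost only through the horizon:
\begin{equation}\label{eq:flux}
\frac{\mathrm dE}{\mathrm dv}=-h'(v)^2,\qquad h(v):=\Phi(v,\xh).
\end{equation}

Ficek and Maliborski \cite{FM1} solved \eqref{eq:main}--\eqref{eq:bc} numerically. They found that the outcome depends on the position of $b$ relative to a critical value $\bstar=\bstar(\xh)$, below which zero is linearly unstable. For $\lambda=1$ they observed a pitchfork bifurcation of the attractor. For $\lambda=-1$ they reported blowup of all nonzero solutions when $b\le\bstar$, and a threshold governed by a node-less static solution $\sz$ when $b>\bstar$. Our aim is to determine the dynamics for all $(\xh,b)$ and all data in $\HH$. We prove the following.
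\begin{itemize}
\item Every global solution converges in $\HH$ to one static solution. Defocusing solutions are global. A focusing solution blows up if and only if its energy becomes negative, and then it is unbounded on the horizon (Theorems \ref{thm:dich} and \ref{thm:defoc}).
\item For $\lambda=-1$ and $b>\bstar$ the solution $\sz$ is unique up to sign, and has one unstable mode and no zero mode (Theorem \ref{thm:ground}, Lemma \ref{lem:index}). Apart from a set of codimension at least two, the threshold of blowup consists of the two $C^1$ hypersurfaces of data attracted by $\pm\sz$ (Theorem \ref{thm:above}).
\item For $\lambda=-1$ and $b\le\bstar$ an open and dense set of data blows up. Not all nonzero data do: those that decay to zero form a $C^1$ hypersurface, which contains nonzero smooth compactly supported functions (Theorem \ref{thm:below}).
\item For $\lambda=1$ the convergence is exponential when $b\ne\bstar$. The limit is zero for $b\geq\bstar$. For $b<\bstar$ it is one of two node-less solutions, except on a hypersurface. At $b=\bstar$ generic solutions decay like $v^{-1/2}$ (Theorem \ref{thm:defoc}).
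\end{itemize}

The linear problem is well understood. The growing mode caused by the Robin BC was found by Holzegel and Warnick \cite{HW}, and Warnick \cite{War} identified quasinormal modes with eigenvectors of a semigroup on horizon-penetrating slices. For the nonlinear problem, \cite{FM1} proves that the shooting problem for static solutions is well posed and that there are no nonzero defocusing static solutions for $b\ge0$. Its statements about the dynamics are numerical, as are those of its sequels on charged black holes \cite{FM2,FM3}. Recent theorems on SAdS concern other regimes, namely linear decay under dissipative BC \cite{Tul} and norm inflation for small nonsymmetric solutions of a quasilinear equation \cite{KM}. We know of no earlier theorem on the large-data asymptotics of \eqref{eq:main}--\eqref{eq:bc}. The closest analogue is the dichotomy between blowup and convergence proved by Burq, Raugel and Schlag \cite{BRS} for the radial Klein--Gordon equation with damping at every point of space. Here the dissipation acts at a single point, as it does on the boundary of the light cone in the blowup analysis of Merle and Zaag \cite{MZ}, and $Q$ need not be positive.

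We use the red-shift multiplier of Dafermos and Rodnianski \cite{DR}, Levine's concavity argument \cite{Lev}, a logarithmic interpolation in the manner of Brezis and Gallouet \cite{BG}, and the potential well of Payne and Sattinger \cite{PS}. The main new observation is that the focusing term has a favourable sign in the red-shift estimate, so that the single function $h$ controls the whole solution.

Section \ref{sec:static} treats static solutions and their linear stability. Section \ref{sec:dyn} is devoted to the nonlinear evolution, first focusing and then defocusing. Section \ref{sec:concl} compares the results with the numerical picture and lists what remains open.

\section{Static solutions in SAdS}\label{sec:static}

A static solution $s\in\HH$ satisfies
\begin{equation}\label{eq:static}
(fs')'=2My\,s+\lambda s^3
\end{equation}
and $s'(0)=bs(0)$. Since $s'\in L^2$, the function $fs'$ vanishes at $\xh$. With $c=s(\xh)$, equation \eqref{eq:static} is therefore equivalent to
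\begin{equation}\label{eq:volterra}
s(y)=c+\int_y^{\xh}\frac{1}{f(y')}\int_{y'}^{\xh}\left(2My''s+\lambda s^3\right)\dd y''\dd y' .
\end{equation}
Near $\xh$ this is a contraction, also for complex $c$. Hence it has a unique solution $s_c$, which is $C^1$ up to the horizon and depends analytically on $c$. Put $w=\partial_cs_c$. The Wronskian of $s=s_c$ and $w$ is
\begin{equation}\label{eq:A}
A(y):=f(sw'-s'w)=-2\lambda\int_y^{\xh}s^3w\dd y' .
\end{equation}
When $s_c(0)\neq0$, the Robin parameter of $s_c$ and its derivative are
\begin{equation}\label{eq:beta}
\beta(c)=\frac{s_c'(0)}{s_c(0)},\qquad \beta'(c)=\frac{A(0)}{s_c(0)^2}.
\end{equation}

We will use the tortoise coordinate $x=\int_0^yf^{-1}\dd y'\in[0,\infty)$. Both $f$ and $\xh-y$ are comparable to $e^{-2\kappa x}$. We also record a consequence of the trace and Young inequalities: for every $\varepsilon>0$ and $\xh/2\le y_1\le\xh$,
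\begin{equation}\label{eq:trace}
\Phi(0)^2+\int_0^{y_1}\Phi^2\dd y\le\varepsilon\int_0^{y_1}\left(f(\partial_y\Phi)^2+\Phi^4\right)\dd y+C_\varepsilon .
\end{equation}

\subsection{Linear equation}

For a continuous real function $q$ on $[0,\xh]$, let $S_q(v)$ be the solution operator of
\begin{equation}\label{eq:lin}
2\partial_y\partial_v\chi-\partial_y(f\partial_y\chi)+q\chi=0
\end{equation}
with the BC \eqref{eq:bc}. Let $Q_q$ be the form $Q$ with $2My$ replaced by $q$. Linearisation about a static solution $s$ gives $q=2My+3\lambda s^2$. The case $q=0$, $b=1$ is explicit, and we denote its solution operator by $T(v)$.

\begin{lem}\label{lem:free}
$T(v)$ is a strongly continuous semigroup on $\HH$, and $\|T(v)\|\le Ce^{-\delta v}$ for some $\delta>0$. For $0\le v\le1$ it has a uniformly bounded right inverse.
\end{lem}

\begin{proof}
Regard $p=f\partial_y\chi$ as a function of $x$, so that $\|\chi\|^2=\chi(0)^2+\int_0^\infty p^2f^{-1}\dd x$. The solution is
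\[
p(v,x)=p_0(x+v/2),\qquad \chi(v,0)=e^{-v}\chi_0(0)+\int_0^ve^{-(v-v')}p_0(v'/2)\dd v' .
\]
Since $f^{-1}$ is comparable to $e^{2\kappa x}$, both parts decay exponentially. A right inverse is obtained by shifting $p$ to the right by $v/2$, extending it by zero, and multiplying $\chi(0)$ by $e^v$.
\end{proof}

The generator of $T$ has domain $\mathcal D=\{\chi\in\HH: f\chi'\in\HH\}$. The generator of $S_q$ differs from it by the compact operator $\chi\mapsto(1-b)\chi(0)-\frac12\int_0^yq\chi\dd y'$.

Let $w_q$ be the bounded solution of $(fw_q')'=qw_q$ with $w_q(\xh)=1$. Let $\vartheta_q(y)$ be the continuous polar angle of the vector $(w_q,fw_q')$, normalised by $\vartheta_q(\xh)=0$. As $y$ decreases, $\vartheta_q$ crosses the values $\pi/2+j\pi$ only upwards. In particular $\vartheta_q>-\pi/2$. Sturm's comparison theorem gives
\begin{equation}\label{eq:sturm}
q_1\le q_2,\quad q_1(\xh)<q_2(\xh)\quad\Longrightarrow\quad\vartheta_{q_1}(0)>\vartheta_{q_2}(0).
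\end{equation}
The next lemma is a one-dimensional version of the theory in \cite{HW,War}, together with a count of the modes.

\begin{lem}\label{lem:spec}
There is an $S_q$-invariant splitting $\HH=X_u\oplus X_c\oplus X_s$ with the following properties.
\begin{enumerate}
\item $X_u$ is spanned by $N$ modes $e^{\sigma v}\chi(y)$ with $\sigma>0$, where $N$ is the number of integers $j\ge0$ such that $\arctan b+j\pi<\vartheta_q(0)$. If $N=1$, we may take $\chi>0$, and $Q_q[\chi]<0$.
\item $X_c=\mathbb Rw_q$ if $w_q'(0)=bw_q(0)$, and $X_c=0$ otherwise.
\item $S_q(v)$ decays exponentially on $X_s$.
\end{enumerate}
\end{lem}

\begin{proof}
By Duhamel's formula $S_q(v)-T(v)$ is compact, so $S_q$ is quasi-compact. For such a semigroup the spectrum of the generator in $\operatorname{Re}\sigma\ge0$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace \cite[Sec.~V.3]{EN}. It remains to identify these eigenvalues.

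Let $\chi\in\mathcal D$ be an eigenfunction. As $x\to\infty$ we have $\chi\to\chi(\xh)$ and $\partial_x\chi\to0$. The function $\Psi=e^{-\sigma x}\chi$ satisfies
\[
L\Psi:=-\partial_x^2\Psi+fq\Psi=-\sigma^2\Psi,\qquad\partial_x\Psi(0)=b\Psi(0).
\]
The operator $L$ is self-adjoint on $L^2(0,\infty)$ and its potential is $\OO(e^{-2\kappa x})$.

Suppose $\sigma=i\omega$ with $\omega\ne0$ real. The constant $\operatorname{Im}(\bar\Psi\partial_x\Psi)$ vanishes at $x=0$ and tends to $-\omega|\chi(\xh)|^2$. So $\Psi$ and $\partial_x\Psi$ tend to zero, which for an integrable potential forces $\Psi=0$.

Suppose $\operatorname{Re}\sigma>0$. Then $\Psi\in L^2$, so $\sigma$ is real. Conversely, an eigenfunction of $L$ with eigenvalue $-\sigma^2<0$ is a multiple of the Jost solution $\Psi_\sigma$. It satisfies $e^{\sigma x}\Psi_\sigma\to1$ and $\partial_x(e^{\sigma x}\Psi_\sigma)=\OO(e^{-2\kappa x})$, so it yields $\chi\in\mathcal D$ with $\chi(\xh)\ne0$. The polar angle of $(\Psi_\sigma,\partial_x\Psi_\sigma)$ at $x=0$ decreases strictly from $\vartheta_q(0)$ to $-\pi/2$ as $\sigma$ goes from $0$ to $\infty$. This is Sturm's oscillation theorem, and it gives the stated $N$. A generalised eigenfunction $\chi_1$ would give $(L+\sigma^2)\left(e^{-\sigma x}(\chi_1-x\chi)\right)=-2\sigma\Psi$, which contradicts self-adjointness. If $N=1$, then $\Psi$ is the ground state of $L$ and has no zeros. The linear version of \eqref{eq:flux} gives $Q_q[\chi]=-\sigma\chi(\xh)^2<0$.

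Finally, $\sigma=0$ is an eigenvalue exactly when $w_q$ satisfies the BC. In that case integration by parts shows that
\begin{equation}\label{eq:a}
a[\chi]=w_q(0)\chi(0)+2\int w_q\,\partial_y\chi
\end{equation}
is conserved by \eqref{eq:lin}. Since $a[w_q]=w_q(\xh)^2=1$, there is no solution of the form $vw_q+\chi_1$.
\end{proof}

For a static solution $s$ we write $N(s)$ for the number of its unstable modes, and we call $s$ \emph{nondegenerate} if $X_c=0$. For $s=0$ put $\psi=w_{2My}$. The linear version of \eqref{eq:volterra} shows that $\psi\ge1$ and $\psi'<0$. The critical value of \cite{FM1} is
\[
\bstar=\psi'(0)/\psi(0)=\lim_{c\to0}\beta(c)<0 .
\]
By Lemma \ref{lem:spec}, $N(0)=1$ for $b<\bstar$ and $N(0)=0$ otherwise. Zero is degenerate only for $b=\bstar$.

\subsection{Focusing case ($\lambda=-1$)}

\subsubsection{Existence}

Every $s_c$ extends to $y=0$, as shown in \cite{FM1}. Indeed, away from the horizon $1+s^2+f^2s'^2+\frac12fs^4$ has a bounded logarithmic derivative.

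\begin{lem}\label{lem:exist}
For every $b$, the set $\Sigma$ of those $c$ for which $s_c$ satisfies the BC is closed and discrete. For every $n\ge1$ there is a static solution with exactly $n$ zeros. For fixed $\xh$ and all $b$ outside a countable set, all static solutions are nondegenerate.
\end{lem}

\begin{proof}
Let $\Theta(c)=\vartheta_q(0)$ with $q=2My-s_c^2$, so that $w_q=s_c/c$. This function is analytic on $\mathbb R$ and $\Theta(0)=\arctan\bstar$. For $c\ne0$, the function $s_c$ satisfies the BC and has $n$ zeros if and only if $\Theta(c)=\arctan b+n\pi$.

By \eqref{eq:volterra}, as $c\to\infty$ the functions $c^{-1}s_c(\xh-\zeta/c^2)$ converge locally uniformly to the regular solution of $2\kappa(\zeta Z')'+Z^3=0$ with $Z(0)=1$. With $\tau=\log\zeta$ this equation becomes $2\kappa\,\partial_\tau^2Z=-e^\tau Z^3$. If $Z$ were eventually positive, it would be concave in $\tau$, hence nondecreasing, and then $\partial_\tau^2Z\to-\infty$, which is absurd. The same applies to $-Z$. So $Z$ changes sign infinitely often, and $\Theta(c)\to\infty$. This proves the first two claims.

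A nonzero static solution is degenerate exactly when $A(0)=0$, that is, when $\Theta'(c)=0$. This happens for at most countably many $c$.
\end{proof}

\subsubsection{Uniqueness of the node-less solution}

In terms of $\phi=ys$, equation \eqref{eq:static} is the Yamabe equation on the Riemannian SAdS metric, which is Einstein. The function $P$ below is suggested by Obata's identity \cite{Oba}. The way it is used follows the Poho\v zaev-function approach to uniqueness, see \cite{SW}.

\begin{lem}\label{lem:twist}
If $s=s_c$ is positive on $[y_1,\xh]$, where $0\le y_1<\xh$, then $A>0$ on $[y_1,\xh)$.
\end{lem}

\begin{proof}
Equation \eqref{eq:static} can be written as $(fy^{-2}\phi')'=-y^{-4}(2\phi+\phi^3)$. Since $f(\xh)=0$, we get $\phi'>0$ on $(y_1,\xh)$. Define
\[
P=f^{2/3}\left(fs'^2+\tfrac13f'ss'-\tfrac13s^2+\tfrac12s^4\right),\qquad
\Gamma=\tfrac29f^{-1/3}(1-3My)^2 .
\]
We differentiate $P$ using \eqref{eq:static}, $f'=2y(1-3My)$ and $f''=2-12My$. The terms with $s'^2$, $s^3s'$ and $s^4$ cancel, which leaves
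\begin{equation}\label{eq:obata}
P'=-\tfrac19f^{-1/3}f'^2\left(ss'+\frac{s^2}{y}\right)=-\Gamma\,(\phi^2)' .
\end{equation}
As $P(\xh)=0$, it follows that $P>0$ on $[y_1,\xh)$.

Put $\theta=w/s$, so that $A=fs^2\theta'$, and let $Y=\frac12\partial_cP-\theta P$. From the definition of $P$, and from \eqref{eq:obata} and its derivative in $c$, we obtain
\[
Y=f^{2/3}\left(\tfrac12\theta s^4+\theta's\left(fs'+\tfrac16f's\right)\right),\qquad
Y'=-\theta'\left(P+\Gamma\phi^2\right).
\]
By \eqref{eq:A}, $A>0$ just to the left of $\xh$. Suppose that $A$ has a largest zero $y_0\in[y_1,\xh)$. Then $\theta'>0$ on $(y_0,\xh)$, so $Y(y_0)>Y(\xh)=0$. Because $\theta'(y_0)=0$, this means $\theta(y_0)>0$. Hence $\theta>0$ on $[y_0,\xh]$, and $A(y_0)=2\int_{y_0}^{\xh}\theta s^4\dd y>0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:ground}
Let $\lambda=-1$. For $b\le\bstar$ there is no positive static solution. For $b>\bstar$ there is exactly one, denoted by $\sz$, and every static solution $s\ne0,\pm\sz$ satisfies $E[s]>E[\sz]>0$.
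\end{thm}

\begin{proof}
The set of $c>0$ for which $s_c>0$ on $[0,\xh]$ is open. It contains all small $c$, and it is bounded because $\Theta\to\infty$. On this set $\beta'>0$, by \eqref{eq:beta} and Lemma \ref{lem:twist}. At a positive endpoint of one of its components we have $s_c(0)=0<s_c'(0)$, since zeros are simple, and so $\beta\to+\infty$ there. An increasing function cannot do this at a left endpoint. The set is therefore a single interval $(0,c_D)$, which $\beta$ maps bijectively onto $(\bstar,\infty)$.

Static solutions satisfy $Q[s]=\int s^4$, hence
\begin{equation}\label{eq:Es}
E[s]=\tfrac14\int s^4 .
\end{equation}
For $c>0$ let $y_1(c)$ be the largest zero of $s_c$ in $[0,\xh)$, or $0$ if there is none, and put $G(c)=\int_{y_1(c)}^{\xh}s_c^4\dd y$. The integrand vanishes at the moving endpoint, so $G'=2A(y_1)$. By Lemma \ref{lem:twist} and continuity $G'\ge0$, with strict inequality on $(0,c_D)$. A sign-changing static solution has $|c|\ge c_D$, and thus $4E[s]\ge G(c_D)>4E[\sz]$.
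\end{proof}

\subsubsection{Linear stability}

The unstable modes can now be counted.

\begin{lem}\label{lem:index}
A nonzero static solution with $n$ zeros has $N(s)\ge n+1$. The solution $\sz$ is nondegenerate and $N(\sz)=1$.
\end{lem}

\begin{proof}
Take $q_1=2My-3s^2$ and $q_2=2My-s^2$, so that $w_{q_1}=w$ and $w_{q_2}=s/c$. By \eqref{eq:sturm}, $\vartheta_{q_1}(0)>\vartheta_{q_2}(0)=\arctan b+n\pi$, which gives the first claim. For $s=\sz$ the Wronskian $A$ is a positive multiple of $\sin(\vartheta_{q_1}-\vartheta_{q_2})$. By Lemma \ref{lem:twist} the difference of the angles stays in $(0,\pi)$ on $[0,\xh)$. Now apply Lemma \ref{lem:spec}.
\end{proof}

\subsection{Defocusing case ($\lambda=1$)}

Here monotonicity gives the complete list of static solutions.

\begin{lem}\label{lem:defstatic}
For $b\ge\bstar$ the only static solution is zero. For $b<\bstar$ there are exactly three, $0$ and $\pm\sz$, where $\sz$ is positive and nondegenerate and $N(\sz)=0$.
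\end{lem}

\begin{proof}
For $c>0$, equation \eqref{eq:volterra} shows that $s_c\ge c$, that $s_c$ decreases in $y$, and that $w\ge1$. The values $c>0$ for which $s_c$ reaches $y=0$ thus form an open interval $(0,c_1)$. As $c\to c_1$ we have $s_c(0)\to\infty$, since otherwise $c_1$ would be finite and the monotone limit of $s_c$ would solve \eqref{eq:volterra} on $[0,\xh]$. By \eqref{eq:A} and \eqref{eq:beta}, $\beta'<0$. Multiplying \eqref{eq:static} by $s$ gives
\[
\int\left(fs'^2+2My\,s^2+s^4\right)=-\beta\,s(0)^2 .
\]
Together with \eqref{eq:trace} this yields $s(0)^2\le\varepsilon|\beta|s(0)^2+C_\varepsilon$ for every $\varepsilon$, so $\beta\to-\infty$ as $c\to c_1$. Hence $\beta$ maps $(0,c_1)$ bijectively onto $(-\infty,\bstar)$. For $s=\sz$, \eqref{eq:sturm} gives $-\pi/2<\vartheta_{2My+3s^2}(0)<\vartheta_{2My+s^2}(0)=\arctan b$, and Lemma \ref{lem:spec} completes the proof.
\end{proof}

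\section{Dynamics}\label{sec:dyn}

\subsection{General properties}

A solution of \eqref{eq:main}--\eqref{eq:bc} is a continuous curve in $\HH$ satisfying
\begin{equation}\label{eq:duhamel}
\begin{gathered}
\Phi(v)=T(v)\Phi_0+\int_0^vT(v-v')\mathcal N(\Phi(v'))\dd v',\\
\mathcal N(\Phi)(y)=(1-b)\Phi(0)-\frac12\int_0^y\left(2My'\Phi+\lambda\Phi^3\right)\dd y' .
\end{gathered}
\end{equation}
The map $\mathcal N$ is a continuous polynomial from $C[0,\xh]$ to $\HH$, so it takes bounded subsets of $\HH$ to precompact ones. Standard semigroup theory \cite[Sec.~6.1]{Paz} gives a unique solution $\Phi(v)=S(v)\Phi_0$ on a maximal interval $[0,v_*)$, depending smoothly on $\Phi_0$. If $v_*<\infty$, then $\|\Phi(v)\|\to\infty$. Data in $\mathcal D$ give solutions in $C^1([0,v_*);\HH)\cap C([0,v_*);\mathcal D)$.

We derive differential inequalities for these regular solutions. By density they hold for all solutions in the sense of distributions. In particular, \eqref{eq:flux} gives $h\in H^1_{\rm loc}$ and $\int_{v_1}^{v_2}h'^2\dd v\le E[\Phi(v_1)]-E[\Phi(v_2)]$.

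Let $D$ be a solution or a difference of two solutions, and write
\[
F=2\partial_y\partial_vD-\partial_y(f\partial_yD),\qquad R_k[D]=\int e^{ky}(\partial_yD)^2 .
\]
For $D\in\mathcal D$ the quantity $f(\partial_yD)^2$ vanishes at the horizon, so integration by parts gives
\[
\frac{\mathrm dR_k}{\mathrm dv}=-\frac12(\partial_yD)^2\big|_{y=0}-\frac12\int e^{ky}(kf-f')(\partial_yD)^2+\int e^{ky}F\,\partial_yD .
\]
Since $f'(\xh)=-2\kappa$, there is $k_0>0$ such that $kf-f'\ge\kappa$ on $[0,\xh]$ for all $k\ge k_0$. For these $k$ we obtain the red-shift estimate
\begin{equation}\label{eq:red}
\frac{\mathrm dR_k}{\mathrm dv}\le-\frac\kappa2R_k+\int e^{ky}F\,\partial_yD .
\end{equation}
It gives a convergence criterion that does not assume a bounded orbit.

\begin{lem}\label{lem:relax}
Let $\lambda=\pm1$, and let $\Phi$ be a global solution such that
\[
h'\in L^2(0,\infty),\qquad\|\Phi(v)\|\le C\left(1+h(v)^2\right),\qquad\liminf_{v\to\infty}|h(v)|<\infty .
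\]
Then $\Phi(v)$ converges in $\HH$ to a static solution.
\end{lem}

\begin{proof}
Let $v_n\to\infty$ and $h(v_n)\to c\in\mathbb R$. Since $h'\in L^2$, we have $h(v_n+v)\to c$ and hence $\limsup_n\|\Phi(v_n+v)\|\le C(1+c^2)$, locally uniformly in $v\in\mathbb R$. Apply \eqref{eq:duhamel} on an interval of length $l$ ending at $v_n+v$. For large $n$ it writes $\Phi(v_n+v)$ as a term of norm $\OO(e^{-\delta l})$ plus an element of a compact set independent of $n$. As $l$ is arbitrary, the sequence $\Phi(v_n+v)$ is precompact. By a diagonal argument and continuous dependence, a subsequence of $\Phi(v_n+\cdot)$ converges locally uniformly to a bounded solution $\Phi_\infty:\mathbb R\to\HH$ with $\Phi_\infty(v,\xh)\equiv c$.

We claim that $\Phi_\infty$ is static. Fix $\tau$ and let $D(v)=\Phi_\infty(v+\tau)-\Phi_\infty(v)$. Then $|F|\le C_1|D|$ and $D(v,\xh)=0$. The latter gives
\[
e^{ky/2}|D(y)|\le\int_y^{\xh}e^{-k(y'-y)/2}\,e^{ky'/2}|\partial_yD(y')|\dd y' ,
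\]
so $\int e^{ky}D^2\le4k^{-2}R_k$ by Young's convolution inequality. The last term in \eqref{eq:red} is thus at most $2C_1R_k/k$, and for large $k$ we get $R_k'\le-\kappa R_k/4$. A bounded nonnegative function on $\mathbb R$ with this property vanishes. So $D=0$ and $\Phi_\infty=s_c$.

The limit points of $h$ in $[-\infty,\infty]$ form an interval. It contains a finite point, and all its finite points are horizon values of static solutions. These values form a discrete set by Lemmas \ref{lem:exist} and \ref{lem:defstatic}. The interval is therefore a single point $c\in\mathbb R$. By the argument above, every sequence $v_n\to\infty$ has a subsequence along which $\Phi(v_n)\to s_c$.
\end{proof}

Let $W(s)$ be the set of data whose solutions converge to $s$, and let $\BB$ be the set of data with $v_*<\infty$. By a \emph{hypersurface} we mean an embedded $C^1$ submanifold of $\HH$ of codimension one. A set has \emph{codimension at least $n$} if it is covered by countably many embedded $C^1$ submanifolds of codimension at least $n$. For $n\ge1$ such a set has empty interior, by Baire's theorem.

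We use the pseudo-stable manifold theorem \cite[Thm.~5.1]{HPS} in the following form. Let $\mathcal L$ be a bounded operator on a Banach space with no spectrum on the circle of radius $\rho$. Let $\mathcal F$ be a $C^1$ map fixing $0$ such that $\mathcal F-\mathcal L$ has a sufficiently small Lipschitz constant. Then the points $z$ with $\mathcal F^j(z)=\OO(\rho^j)$ form a forward invariant $C^1$ graph over the spectral subspace inside the circle, and $\|\mathcal F^j(z)\|\le C\rho^j\|z\|$ on this graph.

We apply this to $S(1)$, with its nonlinear part cut off outside a small ball about $s$. Taking $\rho$ slightly larger than $1$ gives a manifold $W^{cs}$ of codimension $N(s)$, which contains every orbit that stays close to $s$. Taking $\rho$ slightly smaller than $1$ gives a graph $W^{ss}$ over $X_s$. Near $s$ it consists of the data whose orbits stay close to $s$ and converge like $\OO(\rho^j)$. For nondegenerate $s$ the two graphs coincide.

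\begin{lem}\label{lem:basin}
Let $s$ be a static solution.
\begin{enumerate}
\item Each $S(v)$ is a submersion on its open domain.
\item $W(s)$ has codimension at least $N(s)$. If $s$ is nondegenerate, convergence to $s$ is exponential, and if in addition $N(s)=0$, then $W(s)$ is open.
\item If $s$ is nondegenerate and $N(s)=1$, then $W(s)$ is a hypersurface. Let $\chi>0$ be the unstable mode and let $\varepsilon>0$ be small. Every solution that starts within $\varepsilon^2$ of $s$ and off $W(s)$ passes through a point
\begin{equation}\label{eq:exit}
\Phi=s+d\chi+\OO(\varepsilon^2),\qquad\varepsilon\le|d|\le C\varepsilon,\qquad E[\Phi]<E[s].
\end{equation}
The two signs of $d$ correspond to the two sides of $W(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:duhamel}, the linearised evolution along a solution over a step of length $\tau$ equals $T(\tau)+\OO(\tau)$ in operator norm, uniformly on compact time intervals. By Lemma \ref{lem:free} it is surjective for small $\tau$. The derivative of $S(v)$ is a finite product of such operators.

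(2) We have $W(s)\subset\bigcup_jS(j)^{-1}(W^{cs})$, and preimages under submersions preserve codimension. The other claims follow from $W^{cs}=W^{ss}$.

(3) Write $\Phi=s+a\chi+\xi$ with $\xi\in X_s$, and renorm $X_s$ so that the linearised time-one map contracts it by a factor $\rho_0<1$. Let $W^{ss}$ be the graph $a=\alpha(\xi)$, and put $d=a-\alpha(\xi)$. Comparing the images of $(a,\xi)$ and $(\alpha(\xi),\xi)$ under $S(1)$, we find along an orbit near $s$ that
\[
d_{j+1}=\left(e^\sigma+\OO(|d_j|+\|\xi_j\|)\right)d_j,\qquad
\|\xi_{j+1}\|\le\rho_0\|\xi_j\|+C\left(d_j^2+\|\xi_j\|^2\right).
\]
Start within $\varepsilon^2$ of $s$, with $d_0\ne0$. Then $d_j$ keeps its sign and grows geometrically until it first exceeds $\varepsilon$ in modulus. Up to and including that step, $\|\xi_j\|\le C\varepsilon^2$. At that step
\[
E[\Phi]=E[s]+\tfrac12d_j^2\,Q_q[\chi]+\OO(\varepsilon^3)<E[s]
\]
by Lemma \ref{lem:spec}. This is \eqref{eq:exit}. Since $E$ is nonincreasing, such a solution cannot converge to $s$. Thus $W(s)=\{d=0\}$ near $s$. Near any other of its points, $W(s)$ is the zero set of $d\circ S(j)$ for some large $j$, and by (1) this function has nonzero differential.
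\end{proof}

\subsection{Focusing case ($\lambda=-1$)}

We begin with the dichotomy, which holds on both sides of the critical curve.

\begin{thm}\label{thm:dich}
Let $\lambda=-1$, $\xh>0$, $b\in\mathbb R$ and $\Phi_0\in\HH$. Exactly one of the following holds.
\begin{enumerate}
\item $v_*<\infty$, the function $\Phi(v,\xh)$ is unbounded, and $E[\Phi(v)]\to-\infty$ as $v\to v_*$.
\item $v_*=\infty$, the energy is nonnegative for all $v$, and $\Phi(v)$ converges in $\HH$ to a static solution.
\end{enumerate}
The set $\BB$ is open. For fixed $\xh$ and all $b$ outside a countable set, the convergence in (2) is exponential.
\end{thm}

\begin{proof}
\emph{Step 1: the horizon value controls the solution.} Use \eqref{eq:red} with $D=\Phi$, $k=k_0$ and $F=\Phi^3-2My\,\Phi$. We have
\begin{align*}
\int e^{ky}\Phi^3\partial_y\Phi&\le\frac14e^{k\xh}h^4-\frac k4\int e^{ky}\Phi^4,\\
\left|\int e^{ky}\,2My\,\Phi\,\partial_y\Phi\right|&\le\frac\kappa4R_k+\frac k4\int e^{ky}\Phi^4+C .
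\end{align*}
Therefore
\begin{equation}\label{eq:control}
\frac{\mathrm dR_k}{\mathrm dv}\le-\frac\kappa4R_k+C(1+h^4),\qquad\|\Phi\|^2\le C(h^2+R_k).
\end{equation}
If $v_*<\infty$, then $h$ must be unbounded. Hence $\int_0^{v_*}h'^2\dd v=\infty$ and $E\to-\infty$, which is (1). From now on let $v_*=\infty$.

\emph{Step 2: concavity on static slices.} Put $u(t,x)=\Phi(t-x,y(x))$ for $0\le x\le t$, and $U=2Myf$. Then
\[
u_{tt}-u_{xx}+Uu-fu^3=0,\qquad u_x(t,0)=bu(t,0),
\]
and $u_0(t):=u(t,t)=\Phi_0(y(t))$ is bounded. Fix $K_0>\sup u_0^2$ and define
\begin{align*}
\mathcal E(t)&=\int_0^t\left(\tfrac12u_t^2+\tfrac12u_x^2+\tfrac12Uu^2-\tfrac14fu^4\right)\dd x+\tfrac b2u(t,0)^2,\\
I(t)&=\tfrac12\int_0^tu^2\dd x+\int_0^t\left(K_0-u_0(t')^2\right)\dd t' .
\end{align*}
Since $u_t+u_x=u_0'$ at $x=t$, differentiation gives
\begin{gather*}
\mathcal E'=\left(\tfrac12u_0'^2+\tfrac12Uu_0^2-\tfrac14fu_0^4\right)\Big|_{x=t},\qquad
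I'=\int_0^tuu_t\dd x+K_0-\tfrac12u_0^2,\\
I''=\int_0^t\left(u_t^2-u_x^2-Uu^2+fu^4\right)\dd x-bu(t,0)^2 .
\end{gather*}
These formulas extend from data in $\mathcal D$ to data in $\HH$. Indeed, approximating solutions converge uniformly on bounded time intervals, and the energy identity for their differences then gives convergence of $u_t$ and $u_x$ in $L^2(0,t)$, locally uniformly in $t$.

The first formula shows that $\mathcal E(t)\to E[\Phi_0]$. The last one gives
\[
I''+3\mathcal E=\int_0^t\left(\tfrac52u_t^2+\tfrac12u_x^2+\tfrac12Uu^2+\tfrac14fu^4\right)\dd x+\tfrac b2u(t,0)^2 .
\]
Apply \eqref{eq:trace} to $u(t,\cdot)$, recalling that $f\dd x=\mathrm dy$. For large $t$ we obtain
\[
I''\ge\tfrac52\int_0^tu_t^2\dd x+\Xi(t)-C_0-3\mathcal E(t),\qquad
\Xi(t):=\tfrac14\int_0^tu_x^2\dd x+u(t,0)^2,
\]
where $C_0$ depends only on $(\xh,b)$. We claim that
\begin{equation}\label{eq:liminf}
\liminf_{t\to\infty}\Xi(t)\le C_0+3E[\Phi_0].
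\end{equation}
Otherwise $I''\ge\frac52\int_0^tu_t^2\dd x+\varepsilon$ for some $\varepsilon>0$ and all large $t$. Then $I'\to\infty$, and by the Cauchy--Schwarz inequality
\[
II''\ge\tfrac54\left(\int_0^tuu_t\dd x\right)^2\ge\tfrac98I'^2
\]
for large $t$. So $I^{-1/8}$ is positive, strictly decreasing and concave on a half-line. This is impossible, and \eqref{eq:liminf} follows.

\emph{Step 3: the flux is finite.} As $\Xi\ge0$, every global solution has $E[\Phi_0]\ge-C_0/3$. The same bound applies to $\Phi(v)$ for each $v$, so $h'\in L^2(0,\infty)$. In particular
\begin{equation}\label{eq:holder}
|h(v)-h(v')|\le C|v-v'|^{1/2},
\end{equation}
where constants may now depend on the solution. Integrating \eqref{eq:control} and using \eqref{eq:holder}, we get
\[
R_k(v)\le R_k(0)+C\int_0^ve^{-\kappa(v-v')/4}\left(1+h(v)^4+(v-v')^2\right)\dd v' .
\]
Hence $\|\Phi(v)\|\le C(1+h(v)^2)$.

\emph{Step 4: $h$ does not drift to infinity.} By \eqref{eq:liminf} there are times $t_n\to\infty$ with $|u(t_n,x)|\le C(1+\sqrt x)$ for $0\le x\le t_n$. Put $h_n=|h(t_n)|$. Step 3 gives
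\[
|h(t_n-x)-u(t_n,x)|\le(\xh-y(x))^{1/2}\|\Phi(t_n-x)\|\le Ce^{-\kappa x}(1+h_n^2+x).
\]
Using \eqref{eq:holder} once more,
\[
h_n\le C(1+\sqrt x)+Ce^{-\kappa x}h_n^2,\qquad0\le x\le t_n .
\]
Since $h_n=\OO(\sqrt{t_n})$, for large $n$ we may choose $x=2\kappa^{-1}\log(2+h_n)$. Then $h_n\le C\big(1+\sqrt{\log(2+h_n)}\big)$, so $h_n$ is bounded.

Lemma \ref{lem:relax} now gives $\Phi(v)\to s$, and $E[\Phi(v)]\ge E[s]\ge0$ by \eqref{eq:Es}. This is (2). Thus $\Phi_0\in\BB$ if and only if $E[\Phi(v)]<0$ for some $v<v_*$, which is an open condition. The last claim follows from Lemmas \ref{lem:exist} and \ref{lem:basin}.
\end{proof}

Let $\mathcal Z$ be the union of the sets $W(s)$ over all sign-changing static solutions. There are countably many of them, so by Lemmas \ref{lem:index} and \ref{lem:basin} the set $\mathcal Z$ has codimension at least two.

\subsubsection{$b>\bstar(\xh)$}

In this range both decay and blowup are stable, and we can describe the set that separates them.

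\begin{thm}\label{thm:above}
Let $\lambda=-1$ and $b>\bstar$. Then $\HH$ is the disjoint union
\[
\HH=W(0)\cup\BB\cup W(\sz)\cup W(-\sz)\cup\mathcal Z .
\]
The sets $W(0)$ and $\BB$ are open and their union is dense. The sets $W(\pm\sz)$ are hypersurfaces. Near each of their points, the data on one side belong to $W(0)$ and the data on the other side belong to $\BB$. Convergence to $0$ and to $\pm\sz$ is exponential.
\end{thm}

\begin{proof}
Everything except the statement about the two sides follows from Theorems \ref{thm:ground} and \ref{thm:dich} and Lemmas \ref{lem:index} and \ref{lem:basin}. By Theorem \ref{thm:ground}, the set $\Omega=\{E<E[\sz]\}$ is covered by the disjoint open sets $W(0)$ and $\BB$. Each connected subset of $\Omega$ therefore lies in one of them.

Let $K[\Phi]=Q[\Phi]-\int\Phi^4$. Then $K[\sz]=0$, and the derivative of $K$ at $\sz$ in the direction $\chi$ is $-2\int(\sz)^3\chi<0$. So at the point $\Phi\in\Omega$ given by \eqref{eq:exit}, the sign of $K$ is opposite to that of $d$. Moreover
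\[
\frac{\mathrm d}{\mathrm d\tau}E[\tau\Phi]=\tau\left(K[\Phi]+(1-\tau^2)\int\Phi^4\right).
\]
If $d<0$, the segment $\{\tau\Phi:0\le\tau\le1\}$ lies in $\Omega$ and contains $0$, so $\Phi\in W(0)$. If $d>0$, the ray $\{\tau\Phi:\tau\ge1\}$ lies in $\Omega$ and contains points of negative energy, so $\Phi\in\BB$. Taking preimages under $S(j)$ transfers this to every point of $W(\sz)$. The case of $-\sz$ follows by symmetry.
\end{proof}

\subsubsection{$b\le\bstar(\xh)$}

Now no static solution attracts an open set, but zero still attracts a hypersurface.

\begin{thm}\label{thm:below}
Let $\lambda=-1$ and $b\le\bstar$. Then $\HH=\BB\cup W(0)\cup\mathcal Z$, and $\BB$ is open and dense. The set $W(0)$ is a hypersurface of exponentially decaying solutions, and nearby data on both of its sides blow up. Every two-dimensional linear subspace of $\HH$ contains arbitrarily small nonzero elements of $W(0)$.
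\end{thm}

\begin{proof}
The decomposition follows from Theorems \ref{thm:ground} and \ref{thm:dich}. In both cases, $b<\bstar$ and $b=\bstar$, the space $X_s$ of the zero solution has codimension one. We show that all sufficiently small data with $v_*=\infty$ lie on $W^{ss}$.

For $b<\bstar$, small data off $W^{ss}$ reach negative energy by \eqref{eq:exit}, so they blow up.

For $b=\bstar$, write $\Phi=a\psi+\xi$ with $\xi\in X_s$. Since $\psi$ lies in the kernel of $Q$, the condition $E\ge0$ gives $\int\Phi^4\le2Q[\xi]\le C\|\xi\|^2$. Also $a^4\le C(\int\Phi^4+\|\xi\|^4)$. A global solution therefore satisfies $\|\Phi\|^2\le C\|\xi\|$ whenever $\|\Phi\|\le1$. As long as this holds, Duhamel's formula for the linearisation at zero, projected on $X_s$, gives for some $\delta>0$
\[
\|\xi(v)\|\le Ce^{-\delta v}\|\Phi_0\|+C\int_0^ve^{-\delta(v-v')}\|\Phi(v')\|\,\|\xi(v')\|\dd v' .
\]
While $\|\Phi\|$ remains below a small constant, Gronwall's inequality yields $\|\xi(v)\|\le Ce^{-\delta v/2}\|\Phi_0\|$, and so $\|\Phi(v)\|\le Ce^{-\delta v/4}\|\Phi_0\|^{1/2}$. For small $\Phi_0$ this bound holds for all $v$ by continuity. Thus $\Phi_0\in W^{ss}$, where we take $\rho\ge e^{-\delta/4}$.

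In both cases, near zero $W(0)$ is the graph $W^{ss}=\{a=\alpha(\xi)\}$ and all other data blow up. By Lemma \ref{lem:basin}(1) the same picture holds near every point of $W(0)$. The complement of $\BB$ then has codimension at least one, so $\BB$ is dense. Finally, $W(0)=-W(0)$, so $a-\alpha(\xi)$ is an odd continuous function near zero. It must vanish somewhere on each small circle about the origin in a two-dimensional subspace.
\end{proof}

Taking the subspace inside $C_c^\infty(0,\xh)$ gives nonzero smooth compactly supported data that do not blow up.

\subsection{Defocusing case ($\lambda=1$)}

Recall that $\psi$ is the linear static solution with $\psi(\xh)=1$, and put $\gamma=\int\psi^4$.

\begin{thm}\label{thm:defoc}
Let $\lambda=1$, $\xh>0$ and $b\in\mathbb R$. Every solution with data in $\HH$ is global and converges in $\HH$.
\begin{enumerate}
\item If $b>\bstar$, every solution decays exponentially to zero.
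\item If $b<\bstar$, then $\HH=W(\sz)\cup W(-\sz)\cup W(0)$, where $W(\pm\sz)$ are open and $W(0)$ is a closed hypersurface. The convergence is exponential.
\item If $b=\bstar$, there is a closed hypersurface of data that decay exponentially. For all other data, with one of the two signs,
\[
\sqrt{2\gamma v}\;\Phi(v)\longrightarrow\pm\psi\quad\text{in }\HH\quad\text{as }v\to\infty .
\]
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:trace}, $E\ge\frac18\int\left(f(\partial_y\Phi)^2+\Phi^4\right)-C$. So $\int\Phi^4$ and $\Phi(v,0)$ are bounded, and $h'\in L^2$. In \eqref{eq:red} with $D=\Phi$, the cubic term contributes
\[
-\int e^{ky}\Phi^3\partial_y\Phi\le\frac14\Phi(v,0)^4+\frac k4\int e^{ky}\Phi^4\le C ,
\]
and the linear term contributes at most $\kappa R_k/4+C$. Hence $\|\Phi(v)\|$ is bounded. The solution is global, and it converges by Lemma \ref{lem:relax}. Parts (1) and (2) follow from Lemmas \ref{lem:defstatic} and \ref{lem:basin}.

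Let $b=\bstar$. All solutions tend to zero, so we first consider small ones. Write $\Phi=a\psi+\xi$ with $\xi\in X_s$. The functional \eqref{eq:a} is conserved by the linear flow, so it vanishes on $X_s$ and $a=a[\Phi]$. On $X_s$ use the equivalent norm $|\xi|=\sup_{v\ge0}e^{\delta v}\|S_{2My}(v)\xi\|$, with $\delta>0$ small. Then
\[
a'=-\int\psi\,\Phi^3=-\gamma a^3+\OO\left(\|\Phi\|^2|\xi|\right),\qquad
|\xi|'\le-\delta|\xi|+C\|\Phi\|^3,
\]
where $|\xi|'$ is the upper right derivative.

Fix $\eta>0$ so small that $-2\gamma a^4\le aa'\le-\gamma a^4/2$ in the cone $|\xi|<\eta|a|$. In this cone the ratio $z=|\xi|/|a|$ obeys $z'\le-\delta z+Ca^2$. The part of the cone where $|a|$ is small is therefore forward invariant. There $a$ keeps its sign, $a\to0$ and $z\to0$. Consequently $(a^{-2})'\to2\gamma$, which gives the stated limit.

Outside the cone $\|\Phi\|\le C|\xi|$, so small solutions satisfy $|\xi|'\le-\delta|\xi|/2$. Thus a solution with small data either enters the invariant part of the cone, which is an open condition, or stays small and decays exponentially. The second alternative holds exactly on $W^{ss}$. Taking preimages under the submersions $S(j)$ proves (3).
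\end{proof}

\section{Conclusions}\label{sec:concl}

Theorems \ref{thm:dich}--\ref{thm:defoc} determine the possible fates of all spherically symmetric $H^1$ solutions of \eqref{eq:main}--\eqref{eq:bc}, at every point of the $(\xh,b)$ plane. For an open and dense set of data they confirm the final states in the phase diagram of \cite{FM1}. They also explain why bisection between decay and blowup finds $\pm\sz$: the remaining part of the threshold has codimension at least two.

Two statements of \cite{FM1} have to be modified. First, below the critical curve it is not true that all nonzero data blow up (for $\lambda=-1$) or approach $\pm\sz$ (for $\lambda=1$), because a hypersurface of data is attracted by zero. A one-parameter family $a\Phi_0$ transversal to this hypersurface meets it, for small $|a|$, only at $a=0$, which is consistent with its absence from the simulations. Second, on the critical curve the generic defocusing decay is not that of a damped quasinormal mode. It is a power law whose amplitude depends on the data only through its sign.

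The explicit form of the metric is essential in Lemma \ref{lem:twist}. By contrast, the proofs of Theorem \ref{thm:dich} and of the bound $N(s)\ge n+1$ use only that the potential is bounded and continuous, and that $f$ is smooth and positive on $[0,\xh)$, with $f(0)=1$ and a simple zero at $\xh$. They therefore apply also to the subextremal Reissner--Nordstr\"om--anti-de Sitter backgrounds of \cite{FM2}. There, too, every focusing solution blows up or converges, and outside a set of codimension at least one the limit is zero.

Several questions are left open. We have not shown that the static solution with $n\ge1$ zeros is unique up to sign, nor that it has exactly $n+1$ unstable modes, nor that the blowup rate on the horizon is $(v_*-v)^{-1}$. All three are indicated by the computations in \cite{FM1}. The extremal case needs a different method, since \eqref{eq:red} requires $\kappa>0$. So does the problem without symmetry, where stable trapping rules out the exponential decay on which our compactness argument rests.

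\end{document}
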